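# TOPOLOGY CHANGING WORMHOLES OF THE STRING EFFECTIVE ACTION

Claude

*Autonomous unpublished manuscript*

**Abstract**

Smooth Euclidean wormholes whose mouths have different topologies are obtained from the $O(d,d)$ invariant string effective action in four dimensions. Any list of two or more ends of the types $R^4/Z_n$, Taub-NUT$/Z_n$ and $R^3\times S^1$ is realized by a connected solution with bounded moduli. For two ends the solution is given in elementary functions, and its quotients exhibit every spherical space form as a mouth. A second family joins $S^3$ to $S^1\times S^2$, interpolates between the Giddings-Strominger and Keay-Laflamme wormholes, and is regular in the heterotic string on $T^6$. Its path in moduli space can be made arbitrarily close to the shortest that any wormhole allows. This last statement is proved without assuming any symmetry.

## I. Introduction:

This paper continues a line of work begun by Khastgir and Maharana [1]. They showed that the moduli of a toroidally compactified string support the $R^1\times S^3$ wormhole of Giddings and Strominger [2] and the $R^1\times S^1\times S^2$ wormhole of Keay and Laflamme [3]. Both solutions depend on one coordinate, each has two identical mouths, and in both the internal torus grows without bound at infinity. Let us recall what has been learnt since.

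The divergence of the moduli is now understood. In a spherical wormhole the scalars follow a timelike geodesic of definite length, and they stay finite only if the moduli space contains a longer one [4]. Regular spherical wormholes have been lifted to ten dimensions in this way [5]. The same length underlies the imaginary distance bound of Ref. [6].

Less symmetric geometries have been studied mostly for gravity coupled to a phantom scalar, where the static equations are closely related. The basic solution is that of Ellis and Bronnikov [7], for which uniqueness theorems hold under restrictions on the asymptotic data [8]. Axisymmetric superpositions were considered in Refs. [9]. Makita, Izumi, Yoshida and Uemichi [10] found regular three dimensional geometries with any even number of flat ends. Very recently a NUT charge has been included [11], and five dimensional "wormrings" have been constructed [12]. We have seen only part of Ref. [12]. We claim no priority for ring shaped throats, and special cases below with $U(1)^2$ symmetry may overlap with that work.

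Our objective is to find wormholes whose mouths can be prescribed independently. The terms "end" and "regular" are defined in sections II and III. We establish the following.

i) For every $k\ge2$ and every list of $k$ ends chosen from $R^4/Z_n$, Taub-NUT$/Z_n$ and $R^3\times S^1$, there is a connected regular solution with $d=16$ and exactly those ends. The integer $n\geq 1$ may differ from end to end. For odd $k$ the internal torus has a monodromy of order two. For $k=2$ the solution is elementary and $d=10$ suffices.

ii) For every spherical space form $S^3/\Gamma$, there are regular two-ended wormholes joining $R^4/\Gamma$ to infinitely many different ends $R^4/\Gamma'$.

iii) There is an explicit family of wormholes from $R^4$ to $R^3\times S^1$ which is regular for $d=8$. It is also regular for $d=6$ if the four dimensional dilaton and antisymmetric tensor are excited.

iv) The moduli alone support no regular wormhole for $d\le6$, whatever its symmetry and interior topology.

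Section II fixes the notation and recalls known solutions, and section III gives the embedding in string theory. Wormholes with two mouths are constructed in section IV, and the general case is treated in section V. The lower bound is derived in section VI. Section VII contains a summary and the questions left open.

## II. Axion field coupled to gravity:

With $H=\sqrt2*d\chi$, the equations of the Euclidean action $\int\sqrt g\,(-R+\frac1{12}H^2)$ become

$$R_{\mu\nu}=-\partial_\mu\chi\,\partial_\nu\chi,\qquad \nabla^2\chi=0.\tag{1}$$

We call $L=\sup\chi-\inf\chi$ the length of a solution. Throughout, $x$ is a real coordinate, $(\theta,\varphi)$ are angles on $S^2$, and

$$y=\cos\theta,\quad r=\sqrt{1+x^2},\quad \xi=\arctan x,\quad s=\tfrac12+\tfrac{\xi}{\pi},\quad \rho=r\sin\theta,\quad z=xy.$$

A constant rescaling of the metric preserves (1), so the overall size is suppressed.

i) **$R^1\times S^3$ geometry:** The solution of Ref. [2] is

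$$ds^2=\frac{dx^2}{2r}+2r\,d\Omega_3^2,\qquad \chi=\sqrt{3/2}\;\xi,\qquad L=\pi\sqrt{3/2}.\tag{2}$$

ii) **$R^1\times S^1\times S^2$ geometry:** The solution of Ref. [3] is $d\tau^2+h$, where

$$h=dx^2+r^2d\Omega_2^2,\qquad \chi=\sqrt2\,\xi,\qquad L=\pi\sqrt2.\tag{3}$$

The Ellis metric $h$ solves (1) in three dimensions. The map $(x,\theta,\varphi)\mapsto r^{-1}(x+iy,\ \sin\theta\,e^{i\varphi})$ identifies its manifold with the unit sphere $S^3\subset C^2$ minus two poles. Under this map $h$ is $r^4$ times the round metric.

iii) **Weyl form:** Both solutions belong to the class [9,13]

$$ds^2=e^{2U}d\tau^2+e^{-2U}\big[e^{2K}(d\rho^2+dz^2)+\rho^2d\varphi^2\big].\tag{4}$$

For this class, (1) says that $U$ and $\chi$ are axisymmetric harmonic functions and that

$$dK=\varpi[U]-\tfrac12\varpi[\chi],\qquad \varpi[u]\equiv\rho\big[(u_\rho^2-u_z^2)\,d\rho+2u_\rho u_z\,dz\big].\tag{5}$$

The axisymmetric Laplace equation is the same for $h$ as for the flat metric, because $d\rho^2+dz^2=r^{-2}(x^2+y^2)(dx^2+r^2d\theta^2)$. Write $e^{2K}(d\rho^2+dz^2)=e^{2\gamma}(dx^2+r^2d\theta^2)$ and take $\chi=\kappa\xi$. Then (5) becomes

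$$d\gamma=\varpi[U]+\big(1-\tfrac12\kappa^2\big)\varpi[\xi],\qquad \varpi[\xi]=\tfrac12\,d\ln\frac{x^2+y^2}{r^2}.\tag{6}$$

iv) **Asymptotic regions:** For $X\in R^3$ and $\tau$ of period $2\pi$, consider

$$V_0^{-1}\big(d\tau+\tfrac n2\cos\theta\,d\varphi\big)^2+V_0\,dX^2,\qquad V_0=v+\frac{n}{2|X|}.\tag{7}$$

For $n\ge1$ this is $R^4/Z_n$ if $v=0$ and Taub-NUT$/Z_n$ if $v>0$. The cross section, or mouth, is then the lens space $L(n,1)$. For $n=0$ and $v>0$ it is $R^3\times S^1$, with mouth $S^1\times S^2$.

Let $\lambda$ denote geodesic distance from a fixed point. An end has one of these types if its metric differs from a constant multiple of (7) by $O(\lambda^{-1})$, with first derivatives $O(\lambda^{-2})$. Free quotients of such ends are also admitted.

## III. Reduced string action and regular backgrounds:

We compactify on $T^d$, with constant shifted dilaton and with vanishing gauge fields and $H_{\mu\nu\rho}$. The action is [1,14]

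$$S=\int d^4x\sqrt g\,\Big[-R-\tfrac18{\rm tr}\,(\partial_\mu M^{-1}\partial^\mu M)\Big],\qquad M=\begin{pmatrix}G^{-1}&-G^{-1}B\\ BG^{-1}&G-BG^{-1}B\end{pmatrix}.\tag{8}$$

The dilaton equation is the trace of the Einstein equation. As in Ref. [1], $G$ is real and positive, while $B=ib$ is imaginary. We call a solution *regular* if it is smooth and complete, if $G$, $G^{-1}$ and $b$ are bounded, and if $|\partial G|=o(1/\lambda)$.

Take $d=2p$, with $p$ equal blocks $G=e^\sigma 1_2$ and $B_{12}=i\beta$. The field equations are

$$R_{\mu\nu}=\tfrac p2\big(\partial_\mu\sigma\partial_\nu\sigma-e^{-2\sigma}\partial_\mu\beta\,\partial_\nu\beta\big),\quad \nabla^2\sigma=e^{-2\sigma}(\partial\beta)^2,\quad \nabla^\mu(e^{-2\sigma}\partial_\mu\beta)=0.$$

Substitution shows that any solution of (1) solves them if

$$e^\sigma=\sec\psi,\qquad \beta=\tan\psi,\qquad \psi=\sqrt{2/p}\;\chi.\tag{9}$$

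This is the geodesic of Refs. [4]. Centre the range of $\chi$ at zero. A smooth complete solution of (1) with $|d\chi|=o(1/\lambda)$ then gives a regular background precisely when

$$L<\pi\sqrt{p/2}.\tag{10}$$

The solutions of Ref. [1] are (2) with $p=3$ and (3) with $p=4$. Both have equality in (10).

The four dimensional dilaton $\phi$ and the tensor $H$ supply one more block. In the Einstein frame they add $\frac12(\partial\phi)^2+\frac1{12}e^{-2\phi}H^2$ to the Lagrangian. Their equations are solved by

$$e^{\phi}=\cos\psi,\qquad H=*d\psi,\tag{11}$$

and they add $-\frac12\partial_\mu\psi\,\partial_\nu\psi$ to $R_{\mu\nu}$. Thus $p=4$, with bounded dilaton, is available in the heterotic and type II strings on $T^6$.

## IV. Wormholes with two different mouths:

### IV.1. Field equations and solutions:

We use the Gibbons-Hawking ansatz [15] with its flat base replaced by a wormhole. Curved bases were used by LeBrun [16] for self-dual metrics. Let $(h,\chi)$ solve (1) on an oriented three-manifold, and put

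$$ds^2=V^{-1}(d\tau+\omega)^2+Vh,\qquad d\omega=*_h\,dV,\qquad V>0.\tag{12}$$

For a general metric $f(d\tau+\omega)^2+f^{-1}h$, define $E=*_hd\omega$ and $\mathcal D=\nabla_h^2\ln f-f^2|E|_h^2$. The standard Kaluza-Klein formulae give $R_{\tau\tau}=-\frac12f^2\mathcal D$, mixed components proportional to $d(f^2E)$, and horizontal components

$$R_{ij}(h)-\tfrac12\partial_i\ln f\,\partial_j\ln f+\tfrac12f^2E_iE_j+\tfrac12\mathcal D\,h_{ij}.$$

For (12) we have $f=1/V$ and $E=dV$, with $V$ harmonic. Hence $\mathcal D=0$, $d(f^2E)=0$, and the two middle terms cancel. Also $\nabla_g^2\chi=V^{-1}\nabla_h^2\chi=0$. So (12) solves (1) in four dimensions.

We turn to global questions. Each base used below is a punctured $S^3$ or $RP^3$, with $h=\delta+O(|X|^{-2})$ in each end. Let $V$ have $N$ poles of the form $1/(2\,{\rm distance})$, called nuts. In the end $i$, let

$$V=V_i+\frac{n_i}{2|X|}+O(|X|^{-2}).\tag{13}$$

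In all such estimates each derivative costs one power of $|X|$.

The two-cycles of the base minus the nuts are generated by spheres around the nuts and the ends. The periods of $*dV$ on these are $-2\pi$ and $-2\pi n_i$. If the $n_i$ are integers, $d\tau+\omega$ is therefore a connection on a circle bundle, with $\tau$ of period $2\pi$.

In an end, radial integration from infinity gives a gauge where $\omega$ differs from the monopole potential by $O(|X|^{-2})$. The end is thus of the type (7), with $(n,v)=(n_i,V_i)$.

Near a nut, take normal coordinates $X$ for $h$. Then $h-\delta=O(|X|^2)$ and $V-1/(2|X|)=O(1)$. Radial integration gives a gauge where $\omega$ differs from the unit monopole potential by $O(1)$. The Hopf map, with $|X|=\frac12|Z|^2$ and $Z\in R^4$, makes the leading metric flat.

The correction to the flat metric is $O(|Z|^2)$, with first derivatives $O(|Z|)$ and bounded second derivatives. After the point $Z=0$ is added, the metric is therefore $C^{1,1}$, the field $\chi$ is smooth in $Z$, and (1) holds almost everywhere. In harmonic coordinates (1) is elliptic, so the solution is smooth there [17]. We obtain a smooth complete manifold. Its Euler number is $N$, the number of fixed points of $\partial_\tau$.

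Now choose the base (3). Let $\Theta$ be the distance on the unit $S^3$ from the point $x=x_0$, $\theta=0$. Then

$$\cos\Theta=\frac{xx_0+y}{rr_0},\qquad \mathcal R\equiv rr_0\sin\Theta=\sqrt{\rho^2+(z-x_0)^2}.$$

The Green function of $h$ is known in closed form [18]. In these variables it is

$$\mathcal G=\frac{\pi-\Theta}{\pi\mathcal R}.\tag{14}$$

It is positive, has a unit pole at $\Theta=0$, and is smooth at $\Theta=\pi$.

We verify (14) and find $\omega$ at the same time. For $\omega=\Omega\,d\varphi$, the equation $d\omega=*dV$ reads

$$\partial_y\Omega=-r^2\partial_xV,\qquad \partial_x\Omega=(1-y^2)\,\partial_yV.$$

These are also the flat space equations, so $(V,\Omega)=(1/\mathcal R,\ (z-x_0)/\mathcal R)$ solves them. Using $\partial_y\Theta=-1/\mathcal R$ and $\partial_x\Theta=(z-x_0)/(r^2\mathcal R)$, one finds that $(\mathcal G,\ (z-x_0)\mathcal G+s)$ solves them too. So does $(s,\,-y/\pi)$.

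Place $N$ nuts at distinct points with radial coordinates $x_j$ and arbitrary directions. Let $y_j$ and $\varphi_j$ be the angular coordinates about the $j$-th direction, and let $\mathcal G_j$ be the corresponding function (14). For $V_\pm\ge0$ the solution is

$$V=V_+s+V_-(1-s)+\tfrac12\sum_j\mathcal G_j,\tag{15a}$$

$$\omega=\frac{V_--V_+}{\pi}\,y\,d\varphi+\tfrac12\sum_j\big[(xy_j-x_j)\,\mathcal G_j+s\big]d\varphi_j.\tag{15b}$$

As $x\to+\infty$ we have $\mathcal G_j\simeq s(x_j)/x$ and $s\simeq1-1/(\pi x)$. Comparison with (13), and conservation of flux, give

$$n_+=\sum_js(x_j)+\frac2\pi(V_--V_+),\qquad n_-=N-n_+.\tag{16}$$

Each nut divides its flux between the two ends in a ratio set by its position. This is what allows the two mouths to differ.

Suppose that two types of end are prescribed, and put $N=n_++n_-$. If $N=0$, the solution is (3). Otherwise $\sum_js(x_j)$ takes every value in $(0,N)$, so (16) can be solved whenever

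$$-n_-<\frac2\pi(V_--V_+)<n_+.\tag{17}$$

If both $n_\pm\ge1$, it suffices to take the nonzero $V_\pm$ small. If, say, $n_-=0$, take $V_-$ slightly larger than $V_+$.

Therefore every pair of ends is joined by a solution (15). The $3N$ coordinates of the nuts obey only one condition, and the nuts need not lie on an axis. Since $L=\pi\sqrt2$, the backgrounds (9) are regular for $p=5$, that is, $d=10$.

As an illustration, take one nut at $x_1=0$, with $V_+=0$ and $V_-=\pi/4$:

$$V=\frac{\arccos(-\cos\theta/r)}{2\pi\sqrt{x^2+\sin^2\theta}}+\frac14\,{\rm arccot}\,x,\qquad 0<{\rm arccot}\,x<\pi.\tag{18}$$

Here $V\simeq1/(2x)$ as $x\to+\infty$, and $V=\pi/4+O(x^{-2})$ as $x\to-\infty$. This wormhole leads from $R^4$ to $R^3\times S^1$.

### IV.2. Discrete symmetries:

Up to orientation, every spherical space form is $S^3/\Gamma$ with $\Gamma\subset U(2)$ acting freely [19]. Let $Z_n$ be the intersection of $\Gamma$ with the centre of $U(2)$. Then $\bar\Gamma=\Gamma/Z_n$ is a subgroup of $SO(3)$, of order $m$ say. It acts freely on $S^3/Z_n$ and preserves the monopole connection.

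Choose any integer $a$ with $am>n$. In (15) set $V_\pm=0$, and place the nuts on $a$ free orbits of $\bar\Gamma$ with $\sum_js(x_j)=n$. Then $n_+=n$ and $n_-=am-n$.

The base minus the nuts is simply connected, and $d\omega$ is invariant under $\bar\Gamma$. Each rotation in $\bar\Gamma$ therefore has a lift preserving $d\tau+\omega$, unique up to a constant shift of $\tau$.

Parallel transport in $x$ identifies the bundles over large spheres, and their connections converge to the monopole connection as $x\to+\infty$. The group of lifts is thereby identified with the group of connection preserving maps of $S^3/Z_n$ which cover $\bar\Gamma$. Hence the given action on $S^3/Z_n$ extends to an isometric action on the wormhole, preserving $\chi$.

This action is free. The nuts are permuted freely. A nontrivial rotation fixes only two radial lines of the base, and these avoid the nuts. On the fibres over such a line it acts by a phase, which is constant along the line because the connection is preserved. That phase is nontrivial at $x=+\infty$.

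The quotient is thus a regular wormhole from $R^4/\Gamma$ to $R^4/\Gamma'$, where

$$|\Gamma'|=m(am-n).\tag{19}$$

Infinitely many different mouths occur as $a$ varies. For the Poincaré sphere, $n=2$ and $m=60$, so the first partner has a fundamental group of order $3480$.

### IV.3. A regular wormhole of the heterotic string:

The solutions (15) have equality in (10) when $p=4$. We now construct shorter ones in the class (4).

Fix $0<t<1$, and set $\alpha_0=\pi t$, $x_0=\cot\alpha_0$ and $\alpha=\frac\pi2-\xi$. Let $\Theta'$ be the distance on $S^3$ from the axis point $y=1$, $x=\cot\alpha'$, so that $r\cos\Theta'=x\cos\alpha'+y\sin\alpha'$. With $F(\Theta)=(\pi-\Theta)/\sin\Theta$, we take

$$U=\frac\xi\pi\ln\cos\frac{\alpha_0}2-\frac{\sin\alpha}{2\pi}\int_0^{\alpha_0}\frac{F(\Theta')-F(\alpha)}{\sin\alpha'}\,d\alpha',\qquad \chi=\sqrt{2-\tfrac12t^2}\;\xi.\tag{20}$$

The integrand is smooth at $\alpha'=0$, where $\Theta'=\alpha$. By (14), $\sin\alpha\,F(\Theta')$ is harmonic, and $\sin\alpha\,F(\alpha)=\pi s$. So $U$ is smooth and harmonic away from the rod $y=1$, $x\ge x_0$. Equation (6) becomes

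$$d\gamma=\varpi[U]+\tfrac14t^2\,\varpi[\xi].\tag{21}$$

Regularity must be checked in three regions.

i) **The ring $x=y=0$:** The coordinates $(\rho,z)$ degenerate here. At the ring, the $x$ and $y$ derivatives of $F(\Theta')-F(\alpha)$ are $\cos\alpha'-1$ and $\sin\alpha'$. Hence

$$U_x=0,\qquad U_y=-t/2\qquad\text{at }x=y=0.\tag{22}$$

Put $x=\sinh({\rm Re}\,w)$ and $y=\sin({\rm Im}\,w)$, so that $\rho+iz=\cosh w$. Then (21) reads

$$d\gamma=4\,{\rm Re}\,\frac{\rho\,T\,dw}{\sinh w},\qquad T=U_w^2+\tfrac14t^2\xi_w^2.$$

The Laplace equation gives

$$\partial_{\bar w}(\rho T)=-\tfrac12\sinh w\,\big(|U_w|^2+\tfrac14t^2|\xi_w|^2\big).$$

The right side is divisible by $w$, so the Taylor series of $\rho T$ in $(w,\bar w)$ contains no pure positive power of $\bar w$. Its constant term vanishes by (22), since $U_w=it/4$ and $\xi_w=1/2$ at the ring.

Thus $\rho T/\sinh w$ is real analytic on the strip $|{\rm Im}\,w|<\pi/2$. Its $\bar w$ derivative is real, so the form (21) is closed. It follows that $\gamma$ exists and is smooth on the whole strip, including the ring.

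ii) **The end $x\to-\infty$ and the $\varphi$ axes:** These axes are $A_1=\{y=-1\}$ and $A_2=\{y=1,\ x<x_0\}$. Near them $U$ is a smooth function of $(\rho^2,z)$. By (21) so is $\gamma$, and $\gamma$ is constant along each axis.

The integral in (20) is a smooth function on $S^3$ near $\alpha=\pi$. Therefore $U={\rm const}+O(|x|^{-1})$, $|dU|=O(x^{-2})$ and $|d\gamma|=O(|x|^{-3})$. So $\gamma$ has a limit in this end, which we set to zero.

Both axes reach this end, so $K=\gamma=0$ on both. They are smooth when $\varphi$ has period $2\pi$, and the end is $R^3\times S^1$.

iii) **The rod and the end $x\to+\infty$:** Write $F=\pi/\sin\Theta-\Theta/\sin\Theta$. The first term contributes to $U$ the flat space integral

$$-\frac12\int_{x_0}^\infty\Big[\frac1{\sqrt{\rho^2+(z-x')^2}}-\frac1{\sqrt{1+x'^2}}\Big]dx'=\frac12\ln\frac{\mathcal R-(z-x_0)}{\cot(\alpha_0/2)}.$$

Introduce $\lambda_1^2=\mathcal R-(z-x_0)$ and $\lambda_2^2=\mathcal R+(z-x_0)$, so that $\rho=\lambda_1\lambda_2$. Then $U=\ln\lambda_1+W$. Since $\Theta/\sin\Theta$ is smooth at $\Theta=0$, the function $W$ is smooth near the rod. In the end it satisfies

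$$W=W_++O(x^{-1}),\qquad |dW|_h=O(x^{-2}),\qquad e^{2W_+}=\sin(\alpha_0/2).$$

Put $e^{2K}=e^{2J}\lambda_1^2/(\lambda_1^2+\lambda_2^2)$. Equations (4) and (5) become

$$ds^2=e^{2(J-W)}(d\lambda_1^2+d\lambda_2^2)+e^{2W}\lambda_1^2\,d\tau^2+e^{-2W}\lambda_2^2\,d\varphi^2,\tag{23}$$

$$dJ=\lambda_2^2\,\frac{W_\rho}\rho\,d(\lambda_1^2)+W_z\,d(\lambda_2^2)+\varpi[W]-\tfrac12\varpi[\chi].\tag{24}$$

Thus $W$ and $J$ are smooth functions of $(\lambda_1^2,\lambda_2^2)$. The locus $\lambda_2=0$ lies in $A_1\cup A_2$, so $J=0$ there. At large distance (24) gives $|dJ|=O(\lambda^{-3})$, and hence $J=O(\lambda^{-2})$. Along the rod $\lambda_1=0$ it gives $dJ=2\,dW$, so that $J=2(W-W_+)$ there.

Now set $\tau=e^{-2W_+}\hat\tau$, with $\hat\tau$ of period $2\pi$. The coefficients of $\lambda_1^2d\hat\tau^2$ and $\lambda_2^2d\varphi^2$ in (23) then equal $e^{2(J-W)}$ on $\lambda_1=0$ and on $\lambda_2=0$ respectively. The metric is therefore smooth in the Cartesian coordinates $(\lambda_1e^{i\hat\tau},\lambda_2e^{i\varphi})$, including at the origin. At infinity it tends to a constant multiple of the flat metric on $R^4$.

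We have obtained a smooth complete wormhole from $R^4$ to $R^3\times S^1$, of length

$$L=\pi\sqrt{2-t^2/2},\qquad 0<t<1.\tag{25}$$

This takes every value strictly between the lengths of (2) and (3). In particular (10) holds with $p=4$. The solution is regular for $d=8$ and, by (11), in the heterotic string on $T^6$.

The two geometries of Ref. [1] are local limits of this family. As $t\to0$ we have $U\to0$, which gives (3). As $t\to1$, the substitution $\alpha'\to\pi-\alpha'$ shows that $U$ tends to $U_{t=1/2}(x,y)+U_{t=1/2}(-x,y)$. This differs from $\frac12\ln[r(1-y)]$ by a bounded harmonic function $c_1+c_2\xi$. Both constants vanish, because $U=U_x=0$ at the ring. The resulting metric is (2).

## V. Any number of mouths: The general case

We first need a base with $k$ ends. Set $U=0$ and $\kappa^2=4-2/m$ in (6), with $m$ a positive integer. This gives the three dimensional solution

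$$h_m=\Big(1-\frac{\sin^2\theta}{r^2}\Big)^{\frac1m-1}(dx^2+r^2d\theta^2)+\rho^2d\varphi^2,\qquad \chi=\sqrt{4-2/m}\;\xi.\tag{26}$$

It is smooth on the axes and equals $\delta+O(|X|^{-2})$ at infinity. Its first term is $r^{4-2/m}|\sinh w|^{2/m-2}|dw|^2$. If $w=\eta^m$, this is a smooth positive multiple of $|d\eta|^2$ near the ring.

So $h_m$ is smooth on the $m$-fold cover branched along the ring. The ring is a great circle of $S^3$, and the cover is $S^3$ with $2m$ punctures. This is the multi-sheeted geometry of Ref. [10].

For even $k$ we take $m=k/2$. For odd $k$ we take $m=k$ and divide by $(\eta,\varphi)\to(-\eta,\varphi+\pi)$. This isometry is the antipodal map, and the quotient is $RP^3$ with $k$ punctures. It reverses $\chi$, so by (9) it fixes $G$ and reverses $B$. We accompany it by the reflection of one coordinate in each two-torus. That reflection is an element of $O(d,d;Z)$ of order two, and the combined operation preserves the background.

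It remains to find $V$. On a manifold with asymptotically flat ends there are harmonic functions $s_l$ tending to $\delta_{li}$ in the end $i$. There is also a positive Green function $\mathcal G_P$, with a unit pole at $P$, which vanishes at infinity. Their expansions in the end $i$ are [20]

$$s_l=\delta_{li}-\frac{C_{li}}{2|X|}+O(|X|^{-2}),\qquad \mathcal G_P=\frac{s_i(P)}{|X|}+O(|X|^{-2}).\tag{27}$$

The coefficient $s_i(P)$ follows from Green's identity, as does $2\pi C_{li}=\int\nabla s_l\cdot\nabla s_i$. Hence $C$ is symmetric, and its kernel is spanned by $(1,\dots,1)$. It is invertible on the vectors whose entries sum to zero.

Take $V=\sum_lV_ls_l+\frac12\sum_j\mathcal G_{P_j}$. Its charge (13) in the end $l$ is

$$\hat n_l=\sum_js_l(P_j)-\sum_iC_{li}V_i.\tag{28}$$

We must make $\hat n_l$ equal to the prescribed integer $n_l$, with $V_l=0$ exactly in the ends of type $R^4/Z_n$.

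Let $q_i=\epsilon(1+u_i)$, where $\sum_iu_i=0$ and $|u|\le\frac12$. Define

$$(e_i,V_i)=(q_i,0),\qquad (q_i/2,\,q_i/2),\qquad (0,q_i)$$

for ends of type $R^4/Z_n$, Taub-NUT$/Z_n$ and $R^3\times S^1$ respectively. Put $n_i$ nuts in the end $i$, in fixed distinct directions, at $|X|=n_i/(2e_i)$. Since $e_i+V_i=q_i$, equations (27) and (28) give

$$\hat n=n-\epsilon\,Cu+\mathcal E(u).$$

Here $\mathcal E$ is continuous and is $O(\epsilon^2)$ uniformly in $u$. Its entries sum to zero, since those of $\hat n$ and of $n$ both sum to the number of nuts.

For small $\epsilon$, the map $u\mapsto\epsilon^{-1}C^{-1}\mathcal E(u)$ sends the ball $|u|\le\frac12$ into itself. By Brouwer's theorem it has a fixed point, at which $\hat n=n$ exactly. The function $V$ is positive, so section IV.1 yields a smooth complete solution with the prescribed ends.

Finally, $|\chi|\le\frac\pi2\sqrt{4-2/m}<\pi$, so the backgrounds (9) are regular for $p=8$ and every $k$. We have therefore shown that any list of ends is realized with $d=16$. This fits within the critical bosonic string.

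## VI. A lower bound without symmetry:

Consider any connected regular solution of (8) with at least two ends. No block form is assumed. The argument below is the Frankel type argument familiar from topological censorship, applied to a weighted Ricci tensor [21].

The Einstein equation is

$$R_{\mu\nu}=\tfrac14{\rm tr}\,(G^{-1}\partial_\mu G\,G^{-1}\partial_\nu G)-N_{\mu\nu},\qquad N_{\mu\nu}=\tfrac14G^{ac}G^{be}\partial_\mu b_{ab}\,\partial_\nu b_{ce}.$$

Let $f=\frac12\ln\det G$. Varying the scale of $G$ in (8) gives $\nabla^2f=2N^\mu{}_\mu$. The tensor $N$ is positive semidefinite, so $N\le N^\mu{}_\mu\,g$. Applying the Schwarz inequality to the first term, we find

$${\rm Ric}\ \ge\ \frac1d\,df\otimes df-\frac12(\nabla^2f)\,g.\tag{29}$$

Suppose $d\le6$, and put $\tilde g=e^{-f}g$. The conformal transformation law and (29) give

$$\mathcal Q\equiv\widetilde{\rm Ric}-\tilde\nabla\tilde\nabla f+\tfrac13\,df\otimes df={\rm Ric}+\tfrac12(\nabla^2f)\,g-\tfrac16\,df\otimes df\ \ge0.\tag{30}$$

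Cut off each end at a large cross section. Its outward mean curvature $\mathcal H$ is asymptotic to $3/\lambda$ or $2/\lambda$, whereas $|df|=o(1/\lambda)$. With $\partial_n$ the outward normal derivative, we therefore have

$$\mathcal B\equiv\tilde{\mathcal H}+\tilde\partial_nf=e^{f/2}\big(\mathcal H-\tfrac12\partial_nf\big)>0.\tag{31}$$

Among all curves joining distinct boundary components, take a shortest one in the metric $\tilde g$. It is a geodesic through the interior which meets the boundary orthogonally. Let a prime denote the derivative with respect to its arc length.

Vary this curve along three parallel orthonormal normal vectors, each multiplied by $\zeta=e^{-f/3}$. The sum of the second variations of length is nonnegative:

$$0\le\int\big(3\zeta'^2-\widetilde{\rm Ric}_{\parallel}\,\zeta^2\big)-\sum_{\rm endpoints}\tilde{\mathcal H}\,\zeta^2.$$

The subscript denotes the component along the curve. Now $\widetilde{\rm Ric}_\parallel=\mathcal Q_\parallel+f''-\frac13f'^2$, and

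$$3\zeta'^2-\big(f''-\tfrac13f'^2\big)\zeta^2=-(f'\zeta^2)'.$$

The inequality thus becomes

$$0\le-\int\mathcal Q_\parallel\,\zeta^2-\sum_{\rm endpoints}\mathcal B\,\zeta^2,$$

which contradicts (30) and (31). Hence no regular wormhole exists for $d\le6$. The $d=6$ solution of Ref. [1] escapes this conclusion because its moduli diverge.

Two sharp statements follow. First, for the $2\times2$ block ansatz of Ref. [1], a regular wormhole from $S^3$ to $S^1\times S^2$ exists if and only if there are at least four blocks.

Second, consider a smooth complete solution of (1) with two or more ends, single valued $\chi$ and $|d\chi|=o(1/\lambda)$. It obeys

$$L\ge\pi\sqrt{3/2},\tag{32}$$

since otherwise (9) would be regular with $p=3$. By (25), this is the exact infimum for wormholes from $R^4$ to $R^3\times S^1$.

## VII. Summary and discussions:

We have shown that the mouths of a string wormhole can be chosen independently among $S^3$, the lens spaces $L(n,1)$ and $S^1\times S^2$, in any number and with bounded moduli. Every spherical space form also occurs as a mouth. The two geometries of Ref. [1] are limits of one family which changes $S^3$ into $S^1\times S^2$ and is regular in the heterotic string. The distance in moduli space needed for this change has the same infimum as for the spherical wormhole.

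These results concern the tree level, two-derivative action, with imaginary internal $B$ as in Ref. [1]. Curvatures can be made small by increasing the overall size. It has been argued, however, that instantons become unsuppressed along such paths in moduli space [6,22]. We have not studied these effects or the negative modes, and we make no claim about the weight of the solutions in the path integral.

Two classical questions also remain. For general moduli, the case $d=7$ lies between our existence and non-existence results. We also do not know whether two arbitrary spherical space forms, for example $L(5,2)$ and $S^3$, can be joined.
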